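\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HO}{\ensuremath{\mathsf{HO}}}
\newcommand{\out}[2]{#1!\langle #2\rangle}
\newcommand{\inp}[2]{#1?(#2)}
\newcommand{\nil}{\mathbf{0}}
\newcommand{\tend}{\mathtt{end}}
\newcommand{\lin}{\multimap\diamond}
\newcommand{\sh}{\to\diamond}
\newcommand{\ty}{\triangleright}
\newcommand{\vdm}{\vdash_{\mathsf{m}}}
\newcommand{\ov}{\overline}
\newcommand{\tl}{\widetilde}
\newcommand{\fv}{\mathtt{fv}}
\newcommand{\st}{\mathsf{st}}
\newcommand{\nx}{\mathsf{next}}
\newcommand{\Gt}{\mathcal{G}}
\newcommand{\Bd}{\mathcal{B}}
\newcommand{\Vd}{\mathcal{V}}
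\newcommand{\Ad}{\mathcal{A}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\slice}[1]{\llbracket #1\rrbracket}
\newcommand{\wait}{\mathsf{wait}}
\newcommand{\call}{\mathsf{call}}
\newcommand{\srv}{\mathsf{srv}}
\newcommand{\lend}{\mathsf{lend}}
\newcommand{\get}{\mathsf{get}}
\newcommand{\rn}[1]{\textsc{(#1)}}
\newcommand{\rul}[3]{\text{\scriptsize\rn{#1}}\,\dfrac{#2}{#3}}

\title{Minimal Session Types by Renaming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Session types use a sequencing construct to describe the order of the messages on a channel. Arslanagi\'c, P\'erez, and Voogd showed that this construct can be given up: each well-typed process of the higher-order calculus \HO{} has a decomposition into trios that is typable with \emph{minimal} session types.

We give a simpler proof of their theorem, including its extensions to labeled choice and recursive types. Minimal typability comes from a renaming alone: each use of a channel is tagged with its current protocol state. The trios then arise from the renamed process by four rewriting laws, each of which preserves all minimal typings. No trio has to be typed individually, and the numbering invariants of the original proof disappear. The argument covers all recursive session types, including those that recur through a choice.
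\end{abstract}

\section{Introduction}\label{s:intro}

Session types~\cite{HVK} allow a type checker to confirm that a message-passing program follows its protocols. Their characteristic construct is \emph{sequencing}. For instance, the type $\inp{}{U};\out{}{U};\tend$ prescribes an input followed by an output. It is the type of $s$ in the echo process $\inp{s}{x}.\out{s}{x}.\nil$. The order of the two actions is thus recorded twice, once in the type and once in the process.

Arslanagi\'c, P\'erez, and Voogd~\cite{APV} proved that the second record suffices. They work in \HO, the higher-order session calculus of Kouzapas et al.~\cite{KPY}, and call a session type \emph{minimal} if it has no sequencing. They define a function $\Gt$ that slices a type into a list of minimal types. They also define a \emph{decomposition} $\Dd$ that turns a process into a parallel composition of short sequential processes, the \emph{trios} of Parrow~\cite{Parrow}. Their main theorem says that, for closed $P$,
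\[
\Gamma;\Delta\vdash P \quad\text{implies}\quad \Gt(\Gamma);\Gt(\Delta)\vdash \Dd(P),\ \text{ using minimal types only.}
\]
The proof is a mutual induction that builds a typing derivation for every kind of trio. Its invariant describes an environment of numbered auxiliary channels, which has to be recomputed and shown balanced in each case, while substitutions keep track of the indices of session names.

Here we ask how much of this work the theorem needs. The function $\Dd$ does two things at once: it gives each action of a session its own channel, and it cuts the process into trios. Only the first changes the types of the process, and only the second needs the numbered channels. When the two are carried out in succession, each has a short proof.

\smallskip
Our contributions are the following.
\begin{enumerate}
\item We show that a plain \emph{slicing} $\slice{P}$, which has no trios, is already typable under $\Gt(\Gamma);\Gt(\Delta)$ with minimal types (Theorem~\ref{t:slice}).
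\item We deduce the theorem of~\cite{APV} for the decomposition $\Dd(P)$ itself, by rewriting (Theorems~\ref{t:main} and~\ref{t:rec}). We use no lemma of~\cite{APV}.
\item We remove the restrictions that~\cite{APV} places on recursive types.
\end{enumerate}

\noindent
We recall \HO{} in \S\,\ref{s:lang} and give the proof in \S\,\ref{s:decomp}. The printed definitions of~\cite{APV} need repair in a few corner cases, whichever proof is used; \S\,\ref{ss:orig} lists these and matches our notation with the original. Related work and conclusions are in \S\,\ref{s:rw} and \S\,\ref{s:concl}. The appendix proves a routine structural lemma.

\section{The Source Language}\label{s:lang}

\subsection{Syntax and Semantics}

A name $n$ is a shared name $a$ or a session endpoint $s,\ov s$. A \emph{channel} $u$ is a name or a channel variable $y$; channel variables are also sorted into shared and session ones. Value variables are written $x,z$, and a tilde denotes a tuple. Values and processes of polyadic \HO{} are
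\begin{align*}
V &::= x \ \big|\ \lambda\tl y.P\\
P,Q,R &::= \out{u}{\tl V}.P \ \big|\ \inp{u}{\tl x}.P \ \big|\ u\triangleleft l.P \ \big|\ u\triangleright\{l_i:P_i\}_{i\in I} \ \big|\ V\,\tl u \ \big|\ P\mid Q \ \big|\ (\nu n)P \ \big|\ \nil
\end{align*}
where $I$ is finite and nonempty, and $(\nu s)$ binds both $s$ and $\ov s$. We write $\fv(P)$ for the tuple of free \emph{value} variables of $P$, in a fixed order, and call $P$ \emph{closed} if it is empty. Trailing $\nil$'s are omitted. For distinct channels $\tl u$, we let $\lambda\tl u.P$ abbreviate $\lambda\tl y.P\{\tl y/\tl u\}$ with $\tl y$ fresh.

As in~\cite{APV}, the processes to be decomposed send one value at a time, and an empty message stands for a dummy shared value that the receiver ignores.

Structural congruence $\equiv$ is generated by $\alpha$-conversion, the commutative monoid laws for $\mid$ and $\nil$, scope extrusion, exchange of restrictions, and $(\nu n)\nil\equiv\nil$. Reduction consists of application, communication, and selection of a branch~\cite{KPY}. The theorem is static, so we shall not need it.

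\subsection{Session Types for \HO}

Value types, channel types, and session types are given by
\begin{gather*}
U ::= \tl C\sh \ \big|\ \tl C\lin \qquad\qquad C ::= S \ \big|\ \langle U\rangle\\
S ::= \tend \ \big|\ \out{}{\tl U};S \ \big|\ \inp{}{\tl U};S \ \big|\ {\oplus}\{l_i:S_i\}_{i\in I} \ \big|\ \&\{l_i:S_i\}_{i\in I} \ \big|\ \mu\mathsf t.S \ \big|\ \mathsf t
\end{gather*}
Types are closed and guarded. We identify each type with its unfolding, a tree with finitely many distinct subtrees. The dual $\ov S$ exchanges $!$ with $?$ and $\oplus$ with $\&$, leaving payloads unchanged. The symbol $\leadsto$ stands for $\to$ or $\multimap$.

An environment $E=\Gamma;\Delta$ assigns types to distinct identifiers, respecting their sorts. The shared part $\Gamma$ holds the types $\langle U\rangle$ and $\tl C\sh$. The linear part $\Delta$ holds the types $S$ and $\tl C\lin$; it merges the environments $\Lambda$ and $\Delta$ of~\cite{APV}. We write $E+\tl w:\tl A$ for $E$ with new declarations, each placed in the appropriate part.

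Figure~\ref{f:rules} gives the typing rules. A tuple is typed componentwise, with $\Delta$ split among the components. Every abstraction is marked \emph{shared} or \emph{linear}, and \rn{Prom} applies only to shared ones. A source process comes with a typing derivation, from which our translations read their type information.

\begin{figure}[t]
\small
\begin{gather*}
\rul{Sh}{}{\Gamma,w:A;\emptyset\vdash w\ty A}\qquad
\rul{Lin}{}{\Gamma;w:A\vdash w\ty A}\qquad
\rul{Nil}{}{\Gamma;\emptyset\vdash\nil}\\[2mm]
\rul{Prom}{\Gamma;\emptyset\vdash V\ty\tl C\lin}{\Gamma;\emptyset\vdash V\ty\tl C\sh}\qquad
\rul{EProm}{E+x:\tl C\lin\vdash P}{E+x:\tl C\sh\vdash P}\qquad
\rul{End}{E\vdash P}{E+u:\tend\vdash P}\\[2mm]
\rul{Abs}{E+\tl y:\tl C\vdash P}{E\vdash\lambda\tl y.P\ty\tl C\lin}\qquad
\rul{App}{\Gamma;\Delta_1\vdash V\ty\tl C\leadsto\diamond\quad\Gamma;\Delta_2\vdash\tl u\ty\tl C}{\Gamma;\Delta_1,\Delta_2\vdash V\,\tl u}\\[2mm]
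\rul{Send}{\Gamma;\Delta_1\vdash P\quad\Gamma;\Delta_2\vdash\tl V\ty\tl U\quad\Delta_1,\Delta_2=\Delta,u:S}{\Gamma;\Delta,u:{\out{}{\tl U};S}\vdash\out{u}{\tl V}.P}\qquad
\rul{Rcv}{E+u:S+\tl x:\tl U\vdash P}{E+u:{\inp{}{\tl U};S}\vdash\inp{u}{\tl x}.P}\\[2mm]
\rul{Req}{u:\langle U\rangle\in\Gamma\quad\Gamma;\Delta_1\vdash P\quad\Gamma;\Delta_2\vdash V\ty U}{\Gamma;\Delta_1,\Delta_2\vdash\out{u}{V}.P}\qquad
\rul{Acc}{u:\langle U\rangle\in E\quad E+x:U\vdash P}{E\vdash\inp{u}{x}.P}\\[2mm]
\rul{Sel}{E+u:S_j\vdash P\quad j\in I}{E+u:{\oplus}\{l_i:S_i\}_{i\in I}\vdash u\triangleleft l_j.P}\qquad
\rul{Bra}{E+u:S_i\vdash P_i\quad\text{for all }i\in I}{E+u:\&\{l_i:S_i\}_{i\in I}\vdash u\triangleright\{l_i:P_i\}_{i\in I}}\\[2mm]
\rul{Par}{\Gamma;\Delta_1\vdash P\quad\Gamma;\Delta_2\vdash Q}{\Gamma;\Delta_1,\Delta_2\vdash P\mid Q}\qquad
\rul{Res}{E+a:\langle U\rangle\vdash P}{E\vdash(\nu a)P}\qquad
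\rul{ResS}{E+s:S+\ov s:\ov S\vdash P}{E\vdash(\nu s)P}
\end{gather*}
\caption{Typing rules for \HO. On Rule \rn{Req}, see \S\,\ref{ss:orig}.}\label{f:rules}
\end{figure}

\begin{lemma}[Structural Properties]\label{l:struct}\leavevmode
\begin{enumerate}
\item In a derivable judgment, every free identifier of the term is declared. A declared identifier that is not free is in $\Gamma$ or has type $\tend$.
\item Such unused declarations can be deleted, and new declarations can be added to $\Gamma$.
\item Renaming a declared channel to a fresh one of the same sort preserves derivations and their height. The endpoints $s$ and $\ov s$ may be renamed independently.
\item Typing is invariant under $\equiv$.
\end{enumerate}
\end{lemma}
\begin{proof}
Routine; see Appendix~\ref{app:aux}.
\end{proof}

\section{Decomposing Session-Typed Processes}\label{s:decomp}

\subsection{Key Ideas}

Regard a session type as a state of a finite automaton, and give a session one channel for each state. The echo process $P=\inp{s}{x}.\out{s}{x}.\nil$ acts in two states. Calling them $1$ and $2$, we obtain
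\[
\slice{P}=\inp{s_1}{x}.\out{s_2}{x}.\nil ,
\]
in which $s_1$ and $s_2$ have minimal types. If a protocol returns to a state, the channel for that state is simply used again.

To reach trios we \emph{cut}. A cut moves a subprocess out of its context, guards it by an input on a fresh channel, and leaves in its place an output of its free variables. Three cuts turn $\slice P$ into
\[
\Dd(P)=(\nu c_1c_2c_3)\big(\out{\ov{c_1}}{}\mid\inp{c_1}{}.\inp{s_1}{x}.\out{\ov{c_2}}{x}\mid\inp{c_2}{x}.\out{s_2}{x}.\out{\ov{c_3}}{}\mid\inp{c_3}{}.\nil\big).
\]
A cut restricts the channel it introduces, so it leaves the typing environment unchanged. This is why we need no invariant about the channels $c_k$.

\subsection{The Slicing}\label{ss:slice}

\begin{definition}[Minimal Session Types]
A type is \emph{minimal} if every input or output type in it has one of the forms
\[
\out{}{\tl U};\tend\qquad\inp{}{\tl U};\tend\qquad\mu\mathsf t.\out{}{\tl U};\mathsf t\qquad\mu\mathsf t.\inp{}{\tl U};\mathsf t .
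\]
We write $\vdm$ for derivability with minimal types only.
\end{definition}

These types belong to the grammar of minimal types of~\cite{APV}, taken with its productions for choice and recursion. Lemma~\ref{l:struct} holds for $\vdm$ with the same proof.

\begin{definition}[States]
If $T$ is $\out{}{U};S$ or $\inp{}{U};S$ with $S\neq\tend$, let $\nx(T)=S$. On other channel types $\nx$ is undefined. The \emph{states} of $C$ form the finite list $\st(C)=(C,\nx(C),\nx^2(C),\dots)$, which stops before the first undefined or repeated entry. A state $T$ \emph{loops} if $\nx^k(T)=T$ for some $k\geq1$.
\end{definition}

If $\nx(T)=S$, then $T$ loops exactly when $T\in\st(S)$. Hence, as sets,
\begin{equation}\label{e:states}
\st(T)=\st(S)\ \text{ if $T$ loops},\qquad\st(T)=\{T\}\uplus\st(S)\ \text{ otherwise}.
\end{equation}

\begin{definition}[Decomposing Types]\label{d:types}
Let $\Gt(C)=(m(T))_{T\in\st(C)}$, extended to tuples by concatenation, and let $\Gt(\tl C\leadsto\diamond)=\Gt(\tl C)\leadsto\diamond$. The \emph{slice} $m(T)$ of a state is given by
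\[
\begin{array}{l|l}
T & m(T)\\ \hline
\tend & \tend\\
\langle U\rangle & \langle\Gt(U)\rangle\\
\out{}{U};S & \mu\mathsf t.\out{}{\Gt(U)};\mathsf t\ \text{ if $T$ loops},\quad\out{}{\Gt(U)};\tend\ \text{ otherwise}\\
\inp{}{U};S & \mu\mathsf t.\inp{}{\Gt(U)};\mathsf t\ \text{ if $T$ loops},\quad\inp{}{\Gt(U)};\tend\ \text{ otherwise}\\
\&\{l_i:S_i\}_{i\in I} & \&\{l_i:{\out{}{\Gt(S_i)\lin};\tend}\}_{i\in I}\\
{\oplus}\{l_i:S_i\}_{i\in I} & {\oplus}\{l_i:{\inp{}{\Gt(\ov{S_i})\lin};\tend}\}_{i\in I}
\end{array}
\]
\end{definition}

Each recursive use of $m$ lies under a type constructor, and only subtrees of the given type and their duals are reached. So the equations define types, and these are minimal. By inspection, for session types,
\begin{equation}\label{e:dual}
\st(\ov S)=(\ov T)_{T\in\st(S)}\qquad\text{and}\qquad m(\ov T)=\ov{m(T)} .
\end{equation}

\begin{example}
The type $\mu\mathsf t.\inp{}{U};\out{}{U};\mathsf t$ has two looping states. Its slices are $\mu\mathsf t.\inp{}{\Gt(U)};\mathsf t$ and $\mu\mathsf t.\out{}{\Gt(U)};\mathsf t$, as in~\cite{APV}. The type $\mu\mathsf t.\&\{\mathsf{more}:{\inp{}{U};\mathsf t},\ \mathsf{stop}:\tend\}$ is not covered there. It has one state, whose slice is
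\[
\mu\mathsf t.\&\big\{\mathsf{more}:{\out{}{(\inp{}{\Gt(U)};\tend,\ \mathsf t)\lin};\tend},\ \ \mathsf{stop}:{\out{}{\tend\lin};\tend}\big\}.
\]
\end{example}

For each channel $u$ and state $T$, choose a distinct channel $u_T$ of the same kind as $u$, such that the dual of $s_T$ is $\ov s_{\ov T}$. Write $u[C]=(u_T)_{T\in\st(C)}$, and write $\tl u[\tl C]$ for the concatenation of such tuples. The environment $\Gt(E)$ replaces each $u:C$ by $u[C]:\Gt(C)$, and each $x:U$ by $x:\Gt(U)$.

\begin{remark}[Finished Sessions]\label{r:tidy}
The list $\Gt(\out{}{U};\tend)$ has no entry for the final $\tend$. We therefore take source processes to be \emph{tidy}: if an input or output on $u$ has continuation type $\tend$, then $u$ is free neither in the continuation nor in the value sent. This loses no generality. An offending occurrence of $u$ has type $\tend$, so it is an argument of an application. Replace it by a fresh session name, restricted around that application. By \rn{End} and \rn{ResS}, the new process is typed in the same environment. From now on we assume that this has been done.
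\end{remark}

\begin{definition}[Slicing]\label{d:slice}
Below, $T$ is the type of the subject $u$ at the prefix in question, and $\tl C$ are the types of $\tl u$ or $\tl y$. In a choice, the $S_i$ are the continuations of $T$, and $Q_i'=Q_i\{y/u\}$ and $Q'=Q\{s/u\}$ with $y,s$ fresh.
\begin{align*}
\slice{\out{u}{V}.Q}&=\out{u_T}{\slice V}.\slice Q & \slice{Q\mid R}&=\slice Q\mid\slice R\\
\slice{\inp{u}{x}.Q}&=\inp{u_T}{x}.\slice Q & \slice{(\nu n:C)Q}&=(\nu\,n[C])\slice Q\\
\slice{V\,\tl u}&=\slice V\ \tl u[\tl C] & \slice{\nil}&=\nil\\
\slice{\lambda\tl y.Q}&=\lambda\tl y[\tl C].\slice Q & \slice{x}&=x
\end{align*}
\begin{align*}
\slice{u\triangleright\{l_i:Q_i\}_{i\in I}}&=u_T\triangleright\{l_i:\out{u_T}{\lambda y[S_i].\slice{Q_i'}}\}_{i\in I}\\
\slice{u\triangleleft l_j.Q}&=(\nu\,s[S_j])\ u_T\triangleleft l_j.\inp{u_T}{z}.\big(\slice{Q'}\mid z\ \ov s[\ov{S_j}]\big)
\end{align*}
Source abstractions keep their marks. New abstractions, here and later, are linear.
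\end{definition}

Note that $\fv(\slice P)=\fv(P)$. Apart from choice, slicing changes only the channels of a process.

\begin{theorem}[Typability of the Slicing]\label{t:slice}
If $E\vdash P$ then $\Gt(E)\vdm\slice P$. If $E\vdash V\ty U$ then $\Gt(E)\vdm\slice V\ty\Gt(U)$.
\end{theorem}

\begin{proof}
By induction on the height of the derivation. An axiom $E\vdash u\ty C$ becomes the tuple of axioms $\Gt(E)\vdm u[C]\ty\Gt(C)$. Given this, every rule other than the four below becomes an instance of itself. Rule \rn{ResS} is applied once for each state, using \eqref{e:dual}.

\emph{Rules \rn{Send} and \rn{Rcv}.} Let $u$ have type $T$ in the conclusion and $S$ in the premises. The sliced premises then declare $u[S]:\Gt(S)$.

If $T$ loops, these are also the declarations $u[T]:\Gt(T)$, by \eqref{e:states}. They include $u_T:m(T)$, and $m(T)$ is its own continuation. So the same rule applies to $u_T$ and leaves them unchanged.

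If $T$ does not loop, then $u_T$ is not declared. Add $u_T:\tend$ to the continuation by \rn{End}, and apply the rule to get $u_T:m(T)$. For $S\neq\tend$ we now have $u[T]:\Gt(T)$, by \eqref{e:states}. For $S=\tend$ we also have $u_{\tend}:\tend$, which is unused by tidiness and can be deleted.

\emph{Rule \rn{Bra}.} Let the conclusion have environment $E+u:T$. Renaming, induction, and \rn{Abs} give $\Gt(E)\vdm\lambda y[S_i].\slice{Q_i'}\ty\Gt(S_i)\lin$. Sending this value on $u_T$ types the $i$-th branch with $u_T:{\out{}{\Gt(S_i)\lin};\tend}$. Then \rn{Bra} gives $u_T:m(T)$.

\emph{Rule \rn{Sel}.} In the same notation, $\Gt(E)+s[S_j]:\Gt(S_j)\vdm\slice{Q'}$. The application of $z$ is typed with $z:\Gt(\ov{S_j})\lin$ and $\ov s[\ov{S_j}]:\Gt(\ov{S_j})$. Rules \rn{Par}, \rn{End}, \rn{Rcv}, and \rn{Sel} bind $z$ and give $u_T:m(T)$. Finally, \rn{ResS} applies by \eqref{e:dual}.
\end{proof}

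Theorem~\ref{t:slice} already compiles every typed process into a minimally typed one, with the required environment. It remains to reach the particular process $\Dd(P)$.

\subsection{The Breakdown}\label{ss:trios}

\subsubsection{Preliminaries}

Write $P\sqsubseteq Q$ if $E\vdm P$ implies $E\vdm Q$ for every $E$. This preorder contains $\equiv$. It is preserved by all contexts, since a subderivation for $P$ can be replaced by one for $Q$ with the same environment.

A context $K$ is \emph{linear} if its single hole lies neither in a shared abstraction nor in a branching. In a derivation for $K[Q]$, the path from $Q$ to the root then uses neither \rn{Prom} nor \rn{Bra}. The \emph{subjects} of $K$ are the subjects of the prefixes that have the hole in their continuation or payload. We say that $K$ is \emph{independent} of $Q$ if it binds no free channel of $Q$, and none of its subjects is a session channel free in $Q$.

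\begin{lemma}[Rewriting Laws]\label{l:laws}
Let $K$ be linear and let $c$ be a fresh session name.
\begin{enumerate}
\item[(a)] $K[(\nu n)Q]\sqsubseteq(\nu n)K[Q]$, if $n$ is fresh for $K$.
\item[(b)] $K[Q\mid R]\sqsubseteq K[Q]\mid R$, if $R$ is closed and $K$ is independent of $R$.
\item[(c)] $Q\mid R\sqsubseteq(\nu c)\big(\out{\ov c}{\tl x}.R\mid\inp{c}{\tl x}.Q\big)$, where $\tl x=\fv(Q)$.
\item[(d)] $Q\sqsubseteq(\nu c)\big(\out{\ov c}{\lambda\tl u.Q}\mid\inp{c}{z}.z\,\tl u\big)$, if $\tl u$ are distinct session channels free in $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider an inference on the path from the hole to the root, and a session channel that this inference does not introduce, bind, or use as a subject. The inference remains valid if a declaration of that channel is freshly added to, or deleted from, both its conclusion and its premise on the path. This holds for every rule that can occur on the path, as \rn{Prom} and \rn{Bra} are excluded.

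(a) Remove the inference that binds $n$, carry its declarations down the path, and apply it at the root. If $n$ is shared, weaken the side premises as well.

(b) Let $\Delta_R$ declare the free session channels of $R$. Since $R$ is closed, the rest of its linear environment consists of unused declarations of type $\tend$. Move these to $Q$, by Lemma~\ref{l:struct}(2) and \rn{End}. By independence, $\Delta_R$ reaches the root unchanged, so the root environment has the form $\Gamma;\Delta,\Delta_R$. Deleting $R$ and $\Delta_R$ along the path gives $\Gamma;\Delta\vdm K[Q]$. The free shared channels of $R$ are not bound by $K$, so Lemma~\ref{l:struct}(2) gives $\Gamma;\Delta_R\vdm R$. Apply \rn{Par}.

(c) Final uses of \rn{End} and \rn{EProm} can be reapplied afterwards. So assume that the derivation ends with \rn{Par}, from $\Gamma;\Lambda,\Delta_1\vdm Q$ and $\Gamma;\Delta_2\vdm R$, where $\Lambda$ declares value variables and $\Delta_1$ declares channels. By Lemma~\ref{l:struct}(1), $\Gamma;\Lambda\vdm\tl x\ty\tl U$ for the declared types $\tl U$ of $\tl x$. Rules \rn{End}, \rn{Send}, and \rn{Rcv}, with weakening, give
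\[
\Gamma;\Lambda,\Delta_2,\ov c:{\out{}{\tl U};\tend}\vdm\out{\ov c}{\tl x}.R
\qquad\text{and}\qquad
\Gamma;\Delta_1,c:{\inp{}{\tl U};\tend}\vdm\inp{c}{\tl x}.Q .
\]
Apply \rn{Par} and \rn{ResS}.

(d) Let $\Gamma;\Delta,\tl u:\tl M\vdm Q$. Then $\Gamma;\Delta\vdm\lambda\tl u.Q\ty\tl M\lin$. The output is typed with $\Delta,\ov c:{\out{}{\tl M\lin};\tend}$, and the input with $\tl u:\tl M,c:{\inp{}{\tl M\lin};\tend}$. Apply \rn{Par} and \rn{ResS}.
\end{proof}

Applying (c), (a), and (b) in this order gives the \emph{cut}. If $K$ is linear and independent of $Q$, and $\tl x=\fv(Q)$, then
\begin{equation}\label{e:cut}
K[Q\mid R]\ \sqsubseteq\ (\nu c)\big(K[\out{\ov c}{\tl x}.R]\mid\inp{c}{\tl x}.Q\big).
\end{equation}
Taking $R=\nil$, we can also cut $Q$ out of $K[Q]$.

\subsubsection{The Breakdown Function}

We now recall the decomposition of~\cite{APV}. We begin with \emph{loop-free} processes, whose derivations involve no looping state. They include the core fragment of~\cite{APV} and its extension with choice.

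Give each occurrence $Q$ of a subprocess its own fresh session name $c_Q$, except that a restriction shares the name of its body. A selection $Q$ gets a second fresh name $d_Q$. These names are the \emph{propagators}. Define the prefixes
\[
\wait_Q=\inp{c_Q}{\fv(Q)}\qquad\text{and}\qquad\call_Q=\out{\ov{c_Q}}{\fv(Q)},
\]
and let $(\nu{*})R$ restrict all propagators that are free in $R$.

\begin{definition}[Decomposing Processes~\cite{APV}]\label{d:decomp}
The \emph{breakdowns} $\Bd(P)$ and $\Vd(V)$ are given in Table~\ref{t:bd}, where $\Ad(Q)=\call_Q\mid\Bd(Q)$. The \emph{decomposition} of a closed loop-free process $P$ is $\Dd(P)=(\nu{*})\Ad(P)$.
\end{definition}

\begin{table}[t]
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|l|l|}
\hline
P & \Bd(P)\\ \hline
\nil & \wait_P.\nil\\
V\,\tl u & \wait_P.\Vd(V)\ \tl u[\tl C]\\
\out{u}{V}.Q & \wait_P.\out{u_T}{\Vd(V)}.\call_Q\mid\Bd(Q)\\
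\inp{u}{x}.Q & \wait_P.\inp{u_T}{x}.\call_Q\mid\Bd(Q)\\
Q\mid R & \wait_P.\call_Q.\call_R\mid\Bd(Q)\mid\Bd(R)\\
(\nu n:C)Q & (\nu\,n[C])\,\Bd(Q)\\
u\triangleright\{l_i:Q_i\}_{i\in I} & \wait_P.u_T\triangleright\{l_i:\out{u_T}{\lambda y[S_i].(\nu{*})\Ad(Q_i')}\}_{i\in I}\\
u\triangleleft l_j.Q & \wait_P.\out{\ov{d_P}}{\lambda\tl n.N}\mid(\nu\,s[S_j])\big(\inp{d_P}{z}.z\,\tl n\mid\Bd(Q')\big)\\
 & \quad\text{where }\tl n=\ov s[\ov{S_j}]\text{ and }N=u_T\triangleleft l_j.\inp{u_T}{z}.\call_{Q'}.z\,\tl n\\ \hline
V & \Vd(V)\\ \hline
x & x\\
\lambda\tl y.Q\ \text{ (shared)} & \lambda\tl y[\tl C].(\nu{*})\Ad(Q)\\
\lambda\tl y.Q\ \text{ (linear)} & \lambda\tl y[\tl C].\Ad(Q)\\ \hline
\end{array}
\]
\caption{The breakdown function of~\cite{APV}, in the notation of Definition~\ref{d:slice}.}\label{t:bd}
\end{table}

\begin{lemma}[Breakdown by Rewriting]\label{l:bd}
Let $P$ be typed and loop-free, and let $\tl c$ be the propagators other than $c_P$ that are free in $\Bd(P)$. Then
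\[
\text{(i)}\ \ \wait_P.\slice P\sqsubseteq(\nu\tl c)\,\Bd(P)
\qquad\text{and}\qquad
\text{(ii)}\ \ \slice P\sqsubseteq(\nu{*})\Ad(P).
\]
\end{lemma}

\begin{proof}
Law (c) gives $\slice P\sqsubseteq(\nu c_P)(\call_P\mid\wait_P.\slice P)$, so (i) implies (ii). We prove (i) by induction on the size of $P$.

If $P$ sends or applies an abstraction $V$, first rewrite the body of $\slice V$ by (ii). If $V$ is linear, also move the new restrictions to the top by (a). This replaces $\slice V$ by $\Vd(V)$. By induction and $\equiv$, it now suffices to reach the row of Table~\ref{t:bd} with $\wait_Q.\slice Q$ in place of each displayed $\Bd(Q)$, and with the new propagators restricted.
\begin{itemize}
\item \emph{Inaction and application.} Nothing remains to be done.
\item \emph{Output and input.} Cut out $\slice Q$. The context is independent of $\slice Q$: if $u$ is a session channel with continuation type $S$, then $T\notin\st(S)$, so $u_T$ is not free in $\slice Q$ by Theorem~\ref{t:slice} and Lemma~\ref{l:struct}(1).
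\item \emph{Composition.} Cut out $\slice Q$ and then $\slice R$. The only subjects are propagators.
\item \emph{Restriction.} Apply (a), and note that $\wait_P=\wait_Q$.
\item \emph{Branching.} Rewrite each $\slice{Q_i'}$ in place by (ii).
\item \emph{Selection.} Move $(\nu\,s[S_j])$ to the top by (a). Cut out $\slice{Q'}$, in which $u_T$ is not free. This leaves $\wait_P.N$, and (d), (a), (b) give
\[
\wait_P.N\sqsubseteq(\nu d_P)\big(\wait_P.\out{\ov{d_P}}{\lambda\tl n.N}\mid\inp{d_P}{z}.z\,\tl n\big).
\]
No channel of $s[S_j]$ or $\tl n$ is free in the first component, so $\equiv$ takes it out of the scope of $(\nu\,s[S_j])$.\qedhere
\end{itemize}
\end{proof}

\begin{theorem}[Typability of the Decomposition]\label{t:main}
Let $P$ be closed and loop-free. If $\Gamma;\Delta\vdash P$ then $\Gt(\Gamma);\Gt(\Delta)\vdm\Dd(P)$.
\end{theorem}
\begin{proof}
Theorem~\ref{t:slice} types $\slice P$ in this environment, and $\slice P\sqsubseteq\Dd(P)$ by Lemma~\ref{l:bd}(ii).
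\end{proof}

\subsection{Extension: Recursion}\label{ss:rec}

Theorem~\ref{t:slice} holds for all recursive types. Only the cut can fail: after a prefix at a looping state $T$, the continuation uses $u_T$ again, so the context is not independent of it. The decomposition of~\cite{APV} keeps such channels in a \emph{server} and borrows them when needed. We add the same servers to the slicing, which restores independence.

Let $L_u$ be the tuple of the channels $u_T$, for the looping states $T$ of the type of $u$, and let $M_u$ be the tuple of their slices. By \eqref{e:states}, an input or output on $u$ does not change this set of channels. We fix its order where $u$ is declared or bound. With a fresh shared name $c^u$, put
\[
\srv_u=\inp{c^u}{z}.z\,L_u\qquad
\lend_u(R)=(\nu c^u)(\srv_u\mid R)\qquad
\get_u(R)=\out{c^u}{\lambda L_u.R}.
\]
If $L_u$ is empty, $\lend_u$ and $\get_u$ are the identity. For a tuple $\tl u$ they are nested.

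\begin{definition}[Decomposing Processes, with Recursive Types]\label{d:rec}
The function $\slice{\cdot}^\circ$ and the extended breakdown are obtained from Definition~\ref{d:slice} and Table~\ref{t:bd} by three changes.
\begin{enumerate}
\item If $P$ is an input or output on $u$ at a looping state, with continuation $Q$, then
\[
\slice P^\circ=\get_u\big(\pi.(\slice Q^\circ\mid\srv_u)\big)\qquad
\Bd(P)=\wait_P.\get_u(\pi'.\call_Q.\srv_u)\mid\Bd(Q).
\]
For an input, $\pi=\pi'=\inp{u_T}{x}$. For an output, $\pi=\out{u_T}{\slice V^\circ}$ and $\pi'=\out{u_T}{\Vd(V)}$.
\item If $P=V\,\tl u$, then $\slice P^\circ=\get_{\tl u}(\slice V^\circ\ \tl u[\tl C])$ and $\Bd(P)=\wait_P.\get_{\tl u}(\Vd(V)\ \tl u[\tl C])$.
\item Binders start servers. The translated body of $\lambda\tl y$ is wrapped in $\lend_{\tl y}$, and that of $(\nu s)$ in $\lend_{s,\ov s}$. In a choice, the translation of $Q_i'$ is wrapped in $\lend_y$, and that of $Q'$ in $\lend_s$.
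\end{enumerate}
For closed $P$ with free channels $\tl u$, let $\Dd(P)=\lend_{\tl u}\big((\nu{*})\Ad(P)\big)$.
\end{definition}

For loop-free processes this agrees with Definition~\ref{d:decomp}. The names $c^u$ do not count as propagators.

\begin{theorem}[Typability of the Decomposition with Recursive Types]\label{t:rec}
Let $P$ be closed. If $\Gamma;\Delta\vdash P$ then $\Gt(\Gamma);\Gt(\Delta)\vdm\Dd(P)$.
\end{theorem}

\begin{proof}
Suppose that $F$ declares $c^u:\langle M_u\lin\rangle$ and does not declare $L_u$. Then
\begin{align}
F\vdm R\quad&\text{implies}\quad F+L_u:M_u\vdm R\mid\srv_u,\label{e:srv}\\
F+L_u:M_u\vdm R\quad&\text{implies}\quad F\vdm\get_u(R).\label{e:get}
\end{align}
The first follows by \rn{App}, \rn{Acc}, and \rn{Par}, and the second by \rn{Abs} and \rn{Req}.

Let $\Gt^\circ(E)$ be $\Gt(E)$ with each nonempty $L_u:M_u$ replaced by $c^u:\langle M_u\lin\rangle$. We claim that Theorem~\ref{t:slice} holds for $\Gt^\circ$ and $\slice{\cdot}^\circ$. The declarations of the $c^u$ are shared, so weakening supplies them to any premise that lacks them. Hence only the three changes affect the induction.
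\begin{enumerate}
\item At a looping prefix, \eqref{e:srv} gives $L_u:M_u$ to the continuation. The prefix on $u_T$ leaves these declarations unchanged, as before, and \eqref{e:get} removes them.
\item At an application, \rn{App} applies as before, with all of $\tl u[\tl C]$ declared. Then \eqref{e:get} removes each $L_u$.
\item At a binder of $u:C$, \eqref{e:srv} and \rn{Res} exchange the declaration of $c^u$ for $L_u:M_u$. This restores $u[C]:\Gt(C)$, and the case continues as before.
\end{enumerate}
This proves the claim. Applying the exchange of item~3 to the free channels $\tl u$ of $P$ gives
\[
\Gt(\Gamma);\Gt(\Delta)\vdm\lend_{\tl u}(\slice P^\circ).
\]

It remains to check that Lemma~\ref{l:bd} holds for $\slice{\cdot}^\circ$ and all typed processes. Again we consider the three changes.
\begin{enumerate}
\item By the claim, $\slice Q^\circ$ has no free channel in $L_u$, and $c^u$ is shared. So the linear context $\wait_P.\get_u(\pi'.[\,\cdot\,])$ is independent of $\slice Q^\circ$. After the value has been rewritten, the cut \eqref{e:cut} with $R=\srv_u$ gives the required row.
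\item Since $\get_{\tl u}$ is a linear context, the value is rewritten as before.
\item In an abstraction or a branch, $\lend$ is a linear context that stays in place while its contents are rewritten. In a restriction or a selection, move the new restrictions and servers out of the prefixes, by (a) and (b). This is allowed because the servers are closed and mention neither $c_P$ nor $u_T$. Then proceed as before, and use $\equiv$ to place them around $\Bd(Q)$ or $\Bd(Q')$.
\end{enumerate}
Hence $\lend_{\tl u}(\slice P^\circ)\sqsubseteq\Dd(P)$, which concludes the proof.
\end{proof}

\subsection{The Original Formulation}\label{ss:orig}

In~\cite{APV}, the channel $u_T$ is called $u_i$, where $i$ is the position of the state $T$. A substitution $\sigma$ initializes these indices, and further substitutions increment them. Propagators are numbered consecutively, and a degree function keeps their numbers apart. Both devices only choose distinct names.

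Thus, up to $\equiv$, renaming, and the repairs below, our $\Gt$ and $\Dd$ agree with those of~\cite{APV} wherever the latter are defined. Theorems~\ref{t:main} and~\ref{t:rec} give the theorems with the same titles in~\cite{APV}, together with the extension to choice. The conclusion is written there as $\Gt(\Gamma\sigma);\emptyset;\Gt(\Delta\sigma)\vdash\Dd(P)\ty\diamond$.

The repairs concern the following corner cases.
\begin{enumerate}
\item \emph{Finished sessions.} Take $P=\out{s}{V}.((\lambda y.\nil)\,s)$ with $s:{\out{}{U};\tend}$. The printed $\Dd(P)$ has the free name $s_2$, whereas $\Gt(\Delta\sigma)$ declares only $s_1$. So the literal statement fails. Remark~\ref{r:tidy} restricts such dangling names and leaves tidy processes unchanged.

\item \emph{Rule \rn{Req}.} The printed rule forbids linear variables in the value sent. But take $P=\inp{a}{x}.x\,r$, with $x$ linear and $r:\mu\mathsf t.\out{}{U};\mathsf t$. Its decomposition contains $\out{c^r}{\lambda y.x\,y}$. The proof for recursion in~\cite{APV} uses the rule without this restriction, and Figure~\ref{f:rules} states it in that form. We need this only in \eqref{e:get}. Theorems~\ref{t:slice} and~\ref{t:main} hold for either form of the rule.

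\item \emph{Spelling of recursive types.} The types $\mu\mathsf t.\out{}{U};\mathsf t$ and $\mu\mathsf t.\inp{}{U};\inp{}{U};\mathsf t$ are dual, yet slicing their syntax gives lists of different lengths. We therefore slice trees. Likewise, an argument in the middle of a loop is passed in the order $\st(C)$, which is the order the function expects. One may instead keep different spellings apart, taking types to be the nodes of a finite graph closed under duality. Our proofs apply unchanged, since they never use that distinct states have distinct unfoldings.

\item \emph{Scopes.} We restrict $c^y$ inside the abstraction that binds $y$, as the later account in~\cite{APP} does; otherwise it would be an undeclared free name. The session created by a selection is fresh, to avoid capture. A branch $Q_i$ receives exactly $\fv(Q_i)$, as the side conditions of the other clauses in~\cite{APV} require.
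\end{enumerate}

\section{Related Work}\label{s:rw}

The closest work is that of Arslanagi\'c, P\'erez, and Voogd~\cite{APV}. The theorem is theirs, as are the functions $\Gt$ and $\Dd$, the use of one channel per action, the treatment of choice by passing an abstraction, and the servers. Trios and propagators go back to Parrow~\cite{Parrow}. Arslanagi\'c, P\'erez, and Frumin~\cite{APF} revise the decomposition and also prove a behavioral equivalence between a process and its decomposition. Arslanagi\'c, Palamariuc, and P\'erez~\cite{APP} transfer the result to the first-order $\pi$-calculus and optimize it.

All three papers slice sessions and form trios in a single translation. Both~\cite{APV} and~\cite{APP} point out that trios are a means rather than a goal. What we add is the factorization through a slicing without trios, and the derivation of the trios by general laws. We are not aware of an earlier proof along these lines.

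Kobayashi~\cite{Kobayashi} and Dardha et al.~\cite{DGS} encode sessions into linear channels by sending a continuation channel with each message. Jacobs~\cite{Jacobs} encodes them into a linear $\lambda$-calculus with a fork construct. These encodings nest the rest of a protocol inside a payload type, so they do not yield the flat lists $\Gt(S)$ of the theorem.

Two of our tools are familiar from other settings. Reading a session type as a finite automaton is standard; Hu and Yoshida~\cite{HY}, for example, generate one channel type per state. The cut \eqref{e:cut} is a linear, message-passing form of Johnsson's lambda lifting~\cite{Johnsson}.

\section{Concluding Remarks}\label{s:concl}

The typability of the decomposition rests on two facts. Tagging channels with their states turns a typing derivation into a minimal one, and cutting a subprocess out of an independent linear context preserves typing. The first fact involves no propagators, and the second involves no slicing of types.

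Keeping them apart removes from the proof the environment of propagators and its balance invariant, the degree function, the index substitutions, and the index function for recursive types. It also explains the servers, which are needed to form trios but not to obtain minimal types.

Like the theorem of~\cite{APV}, our results are static. It would be interesting to know whether the behavioral equivalence of~\cite{APF} can also be established one rewriting law at a time.

\begin{thebibliography}{99}
\bibitem{APP} A.~Arslanagi\'c, A.-A.~Palamariuc, and J.~A.~P\'erez. Minimal session types for the $\pi$-calculus. In \emph{PPDP}, 2021. Extended version: arXiv:2107.10936.
\bibitem{APF} A.~Arslanagi\'c, J.~A.~P\'erez, and D.~Frumin. A minimal formulation of session types: The sessions of trios in concert. arXiv:2301.05301, 2023.
\bibitem{APV} A.~Arslanagi\'c, J.~A.~P\'erez, and E.~Voogd. Minimal session types. In \emph{ECOOP}, LIPIcs 134, 2019. Extended version: arXiv:1906.03836.
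\bibitem{DGS} O.~Dardha, E.~Giachino, and D.~Sangiorgi. Session types revisited. \emph{Information and Computation}, 256, 2017.
\bibitem{HVK} K.~Honda, V.~T.~Vasconcelos, and M.~Kubo. Language primitives and type discipline for structured communication-based programming. In \emph{ESOP}, 1998.
\bibitem{HY} R.~Hu and N.~Yoshida. Hybrid session verification through endpoint API generation. In \emph{FASE}, 2016.
\bibitem{Jacobs} J.~Jacobs. A self-dual distillation of session types. In \emph{ECOOP}, LIPIcs 222, 2022.
\bibitem{Johnsson} T.~Johnsson. Lambda lifting: Transforming programs to recursive equations. In \emph{FPCA}, 1985.
\bibitem{Kobayashi} N.~Kobayashi. Type systems for concurrent programs. In \emph{Formal Methods at the Crossroads}, LNCS 2757, 2003.
\bibitem{KPY} D.~Kouzapas, J.~A.~P\'erez, and N.~Yoshida. On the relative expressiveness of higher-order session processes. In \emph{ESOP}, 2016. See also arXiv:1502.02585.
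\bibitem{Parrow} J.~Parrow. Trios in concert. In \emph{Proof, Language, and Interaction: Essays in Honour of Robin Milner}. MIT Press, 2000.
\end{thebibliography}

\appendix
\section{Auxiliary Results}\label{app:aux}

\begin{proof}[Proof of Lemma~\ref{l:struct}]
Parts (1)--(3) are inductions on derivations, with bound identifiers chosen fresh.

(1) Each rule that uses an identifier requires its declaration. A linear declaration originates either in \rn{Lin}, where the identifier occurs, or in \rn{End}. Its type changes only at a prefix of which it is the subject.

(2) Delete or add the declaration throughout the derivation. When deleting $u:\tend$, drop the instances of \rn{End} that introduce it. An unused shared variable cannot come from \rn{EProm}, because by (1) the linear variable in the premise of that rule is free in the process.

(3) The only rule that relates $s$ to $\ov s$ is \rn{ResS}, where both are bound.

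(4) An instance of \rn{End} or \rn{EProm} below \rn{Par}, \rn{Res}, or \rn{ResS} can be moved into a premise. For \rn{EProm} below \rn{Par}, choose the premise that declares the variable and weaken the other. We may therefore assume that compositions and restrictions are typed directly by their own rules.

Commutativity, associativity, and exchange of restrictions then only rearrange inferences. For $P\mid\nil\equiv P$ and $(\nu n)\nil\equiv\nil$, part (1) shows that the linear environment of $\nil$ contains only declarations of type $\tend$, which \rn{End} supplies. For $P\mid(\nu n)Q\equiv(\nu n)(P\mid Q)$, the restricted name is unused in $P$. If it is shared, add or delete it there by (2). If it is a session name, any endpoint declared on the side of $P$ has type $\tend$, and moves to the side of $Q$ by (2) and \rn{End}. Closure under contexts follows by replacing subderivations.
\end{proof}

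\end{document}
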